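\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage{enumitem}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Mf}[1]{\underline{\mathbf{Mf}}_{#1}}
\newcommand{\HF}[1]{\underline{\mathbf{Hilb}}_{#1}^{p}}
\newcommand{\HS}[1]{\mathbf{Hilb}_{#1}^{p}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\td}{trdeg}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
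\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal open covers of Hilbert schemes]{Optimal open covers of Hilbert schemes over quotient rings and the dimension of the lex component}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13P10, 14C05, 13D40, 13D45}
\keywords{Marked basis, Hilbert scheme, quasi-stable ideal, open cover, lex component}

\begin{abstract}
Bertone, Cioffi, Orth and Seiler covered the Hilbert scheme over a Cohen-Macaulay quotient by a quasi-stable ideal with the translates of relative marked schemes under a whole group of changes of variables. We obtain a cover by relative marked schemes for every projective scheme $X$, using only $\lambda+1$ changes of variables. The integer $\lambda$ depends only on $k=\dim X$ and on the Hilbert polynomial $p$, and it is optimal for every $k$ and $p$. When $\deg p<k$, it is the dimension of the lex component of the Hilbert scheme of $\PP^k$.

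When $X$ is defined by a quasi-stable ideal, we determine the least number of changes of variables exactly, and we characterise the ideals for which they can be chosen among the automorphisms of $X$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\kk$ be an infinite field of any characteristic, $I$ a saturated homogeneous ideal of $R=\kk[x_0,\dots,x_n]$, and $X=\Proj(R/I)$ a scheme of dimension $k\geq1$. Marked bases give computable affine open subschemes of the Hilbert scheme $\HS X$. These only contain subschemes that are in a good position with respect to the variables, so one has to translate them in order to get a cover.

Bertone, Cioffi, Orth and Seiler prove in \cite[Theorem 5.11]{BCOS} that, if $I$ is a quasi-stable monomial ideal and $R/I$ is Cohen-Macaulay, then $\HS X$ is covered by the translates of the relative marked schemes under all linear changes of $x_0,\dots,x_k$. Their theorem builds on the covers of \cite{BLR,ABRS}, which also use a whole group. The algorithms of \cite{ABRS,HSS} find a suitable change of variables for one ideal at a time. In this paper we remove both hypotheses on $I$ and determine how many changes of variables are needed for all the points of $\HS X$ at once.

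We first show that, for every $X$, a cover by relative marked schemes is obtained from
\[
\lambda_k(p)+1
\]
general triangular changes of $k+1$ variables (Theorem \ref{th:cover}). The integer $\lambda_k(p)$ is read off the Gotzmann representation of $p$ (Definition \ref{def:lambda}). If $\deg p<k$, it is the dimension of the component of $\HS{\PP^k}$ through the lex-point. It does not depend on $n$, on the degree of $X$ or on the other components of the Hilbert scheme.

Then, for every quasi-stable ideal $I$ and every $p$, we determine the least number of changes of variables that give a cover (Theorem \ref{th:exact}). It is exactly $\lambda_k(p)+1$ whenever $\deg p<k$ (Corollary \ref{cor:sharp}). As far as we know, this is new even for $X=\PP^n$. For instance, the Hilbert scheme of twisted cubics in $\PP^3$ needs exactly $16$ changes of variables.

A feature of the cover in \cite{BCOS} is that its changes of variables preserve $I$. We prove that, for a quasi-stable ideal $I$, this can be achieved for all $p$ if and only if $I$ is Borel-fixed with respect to $x_0,\dots,x_k$ (Theorem \ref{th:preserve}). So the statement of \cite{BCOS} extends to many quotients that are not Cohen-Macaulay, but for the others one is forced to let $I$ move (Example \ref{ex:fail}).

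The closest quantitative result that we know is due to Guo \cite{Guo}. He finds the least size of a family of linear spaces such that every variety of given dimension and degree is avoided by one of them. His proof uses the dimension of Chow varieties \cite{EH,Leh} and a count of parameters in the tradition of \cite{HS}. We use the same kind of count in Proposition \ref{prop:count}. However, a marked basis also requires a flag of linear spaces to avoid the embedded components of a subscheme and the loci where its depth drops, and these are not recorded by its cycle. Our main task is a sharp bound for the number of parameters on which such loci depend (Theorem \ref{th:moduli}). It also implies that no component of $\HS{\PP^n}$ whose general member is reduced is larger than the lex component (Corollary~\ref{cor:reduced}).

\section{Preliminaries}

We fix an algebraically closed field $\Omega$ of infinite transcendence degree over $\kk$. The scheme $X$, the Hilbert schemes and the marked schemes are defined over $\kk$. Their points, and all other schemes and sheaves, are taken over $\Omega$, and we keep writing $R$ for $R\otimes_\kk\Omega$. Ideals and modules are graded, $p_M$ is the Hilbert polynomial of $M$, and $\dim\emptyset=\deg 0=-1$. We set
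\[
B_j:=\Omega[x_0,\dots,x_j]=R/(x_{j+1},\dots,x_n),\qquad \PP^j:=\Proj B_j\subseteq\PP^n.
\]

A \emph{field of definition} is always an algebraically closed field between $\kk$ and $\Omega$, and $\td$ denotes the transcendence degree over $\kk$. Every closed subset of a projective space has a smallest field of definition, over which its irreducible components are defined too.

\subsection{Hilbert polynomials}
Let $\beta_{a,e}(z):=\binom{z-e+a}{a}$ be the Hilbert polynomial of $B_a(-e)$, so that $\beta_{a,e}=\beta_{a,e+1}+\beta_{a-1,e}$. By a \emph{Hilbert polynomial} we mean that of a projective scheme, possibly empty. It has a unique Gotzmann representation
\[
p=\sum_{e=0}^{r-1}\beta_{a_e,e},\qquad a_0\geq\dots\geq a_{r-1}\geq0,
\]
and the \emph{Gotzmann number} $r$ bounds the regularity of the saturated ideals with Hilbert polynomial $p$ (see \cite[Section 4.3]{BH}). Throughout the paper we write
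\[
m:=\deg p,\qquad r_i:=\#\{e\mid a_e=i\},\qquad s_i:=\sum_{j\geq i}r_j.
\]
Thus $r_m$ is the degree of the schemes with Hilbert polynomial $p$. The numbers attached to $\Delta p(z)=p(z)-p(z-1)$ are $r_i(\Delta p)=r_{i+1}$. If $m\geq1$, we define $p'$ by
\begin{equation}\label{eq:pprime}
p(z)=\sum_{e<r_m}\beta_{m,e}(z)+p'(z-r_m).
\end{equation}
Then $\deg p'<m$ and $r_i(p')=r_i$ for $i<m$.

\begin{definition}\label{def:lambda}
Let $k\geq1$. If $m<k$, we set $\lambda_k(p):=\mu_k(p)+kr_0$, where
\[
\mu_k(p):=\begin{cases}
0&\text{if }s_1=0,\\
(m+1)(k-m)&\text{if }s_1=1,\\
(m+2)(k-m-1)+\binom{r_m+m+1}{m+1}-1+\mu_{m+1}(p')&\text{if }s_1\geq2.
\end{cases}
\]
If $m=k$, we set $\lambda_k(p):=\lambda_k(p')$.
\end{definition}

\begin{example}\label{ex:lex}
For $m<k$ there is an irreducible family of subschemes of $\PP^k$ with Hilbert polynomial $p$ which depends on $\lambda_k(p)$ parameters, and whose general member is determined, together with its parameters, by its support.

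Assume first $r_0=0$. If $s_1=0$ take the empty scheme, and if $s_1=1$ take the $m$-planes. If $s_1\geq2$, choose an $(m+1)$-plane $\Lambda$, a hypersurface $V(f)\subset\Lambda$ of degree $r_m$ and a member $Y'\subset\Lambda$ of the family for $p'$. By \eqref{eq:pprime}, the ideal $fI_{Y'}$ defines a subscheme of $\Lambda$ with Hilbert polynomial $p$. For general choices its support spans $\Lambda$, and its components are $V(f)$ and those of $Y'$. If $r_0>0$, add $r_0$ isolated points.

This is the well-known family that is dense in the \emph{lex component}, that is, the only component of $\HS{\PP^k}$ through the lex-point (see \cite[Theorems 1.4 and 4.1]{RS} and \cite{SS}). Hence the lex component has dimension $\lambda_k(p)$. Our proofs only use the family itself.
\end{example}

Define the function $h_p$ by $\sum_{j\geq0}h_p(j)T^j=\sum_{e<r}T^e(1-T)^{-a_e-1}$. The following is a standard consequence of Macaulay's theorem \cite[Theorem 4.2.10]{BH}.

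\begin{lemma}\label{lem:macaulay}
Let $H$ be the Hilbert function of a non-zero standard graded algebra with Hilbert polynomial $p$. Then $H\geq h_p$. If $H(j)=h_p(j)$ for some $j\geq\max\{r,1\}$, then $H(j+1)=h_p(j+1)$.
\end{lemma}

\begin{proof}
For $j\geq1$, the sum $\sum_{e<\min\{j,r\}}\binom{j-e+a_e}{j-e}$ is the $j$-th Macaulay representation of $h_p(j)$ if $j\geq r$, and of $h_p(j)-1$ if $j<r$. Macaulay's bound is strictly increasing, so in both cases $H(j)<h_p(j)$ would give $H(z)<p(z)$ for $z\gg0$. Under the hypothesis of the second assertion, the same bound gives $H(j+1)\leq h_p(j+1)$.
\end{proof}

\subsection{Marked functors}
The variables are ordered by $x_0<\dots<x_n$, and $\ini$ denotes the initial ideal for the degree reverse lexicographic order. We say that the variables are \emph{filter-regular} on $R/J$ if, for every $i$, multiplication by $x_i$ on $R/(J,x_0,\dots,x_{i-1})$ is injective in large degrees. A monomial ideal $\tilde J$ is \emph{quasi-stable} if the variables are filter-regular on $R/\tilde J$. This is equivalent to
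\begin{equation}\label{eq:qs}
(\tilde J:x_i^\infty)\subseteq(\tilde J:x_j^\infty)\quad\text{for all }i<j,
\end{equation}
and also to the existence of a finite Pommaret basis \cite[Proposition 4.4]{Sei}.

Let $\NN(\tilde J)$ be the set of terms outside $\tilde J$. The marked functor $\Mf{\tilde J}$ assigns to a Noetherian $\kk$-algebra $A$ the set of ideals $J\subseteq R_A=A[x_0,\dots,x_n]$ such that $R_A=J\oplus\langle\NN(\tilde J)\rangle_A$. Suppose that $\tilde J$ is saturated and quasi-stable, $p_{R/\tilde J}=p$ and $t\geq r$. Then $\Mf{\tilde J_{\geq t}}$ is represented by an affine open subscheme of $\HS{\PP^n}$, called a marked scheme \cite[Proposition 6.13]{BCR}. Each of its ideals $J$ is generated by its \emph{marked basis}, which consists of the unique element of $J\cap(x^\alpha+\langle\NN(\tilde J)_t\rangle_A)$ for each \emph{head term} $x^\alpha\in\tilde J_t$ (see \cite[Section 2]{BCOS}).

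Suppose moreover that $\tilde I\subseteq\tilde J$ is quasi-stable, $I\in\Mf{\tilde I}(\kk)$ and $t\geq\reg(\tilde I)$. Let $F$ be the marked basis of $I_{\geq t}$. A \emph{marked basis relative to} $I_{\geq t}$ is a set $H$ made of one element of $x^\beta+\langle\NN(\tilde J)_t\rangle_A$ for each term $x^\beta\in\tilde J_t\setminus\tilde I$, such that $(F\cup H)\in\Mf{\tilde J_{\geq t}}(A)$. The ideals $(F\cup H)$ form the \emph{relative marked functor} $\Mf{I_{\geq t},\tilde J_{\geq t}}$ \cite[Theorem 3.4 and Definition 4.1]{BCOS}. The next statement is proved in \cite[Theorem 4.2]{BCOS} under a hypothesis on $F$, which is not needed in our range of $t$.

\begin{lemma}\label{lem:relative}
If $t\geq\max\{r,\reg(\tilde I)\}$, then $\Mf{I_{\geq t},\tilde J_{\geq t}}=\Mf{\tilde J_{\geq t}}\cap\HF X$. In particular, it is an open subfunctor of $\HF X$.
\end{lemma}

\begin{proof}
One inclusion is clear. Let $J\in\Mf{\tilde J_{\geq t}}(A)$ define a subscheme of $X_A$, let $f\in F$, and let $\bar f\in\langle\NN(\tilde J)_t\rangle_A$ be congruent to $f$ modulo $J$. For $a\gg0$ we have $x_0^a\bar f\in J$. Since $x_0\NN(\tilde J)\subseteq\NN(\tilde J)$, we get $\bar f=0$. Hence $F\subseteq J$. Let $H$ consist of the elements of the marked basis of $J$ with head term outside $\tilde I$. The other elements of this basis are obtained from those of $F$ by subtracting $A$-linear combinations of $H$. Thus $J=(F\cup H)$.
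\end{proof}

\section{Marked schemes and depth loci}

For a coherent sheaf $\FF$ on $\PP^n$, let $T_i(\FF)$ be the set of closed points $q$ at which the local cohomology $H^i_{\mathfrak m_q}(\FF_q)$ is not zero. By local duality, it is the support of $\mathcal Ext^{n-i}(\FF,\OO_{\PP^n})$. For a graded module we use its sheaf. The following properties are standard.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $T_i(\FF)$ is closed of dimension at most $i$. It contains the $i$-dimensional associated subvarieties of $\FF$, and it lies in the union of the components of the support of dimension at least $i$.
\item\label{T2} If $0\to\FF'\to\FF\to\FF''\to0$ is exact, then $T_i(\FF)\subseteq T_i(\FF')\cup T_i(\FF'')$.
\item\label{T3} If $\pi$ is finite on the support of $\FF$, then $T_i(\pi_*\FF)=\pi(T_i(\FF))$.
\item\label{T4} If $\FF$ is Cohen-Macaulay of pure dimension $d$, then $T_i(\FF)=\emptyset$ for $i\neq d$.
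\end{enumerate}

Let $\MM_p\subseteq\HS{\PP^n}$ be the union of the marked schemes over all saturated quasi-stable ideals with Hilbert polynomial $p$, truncated in a degree $t\geq r$. If $J$ is the saturated ideal of $Y$ and $g\in\GL_{n+1}$ is a change of variables, we denote by $gY$ the scheme defined by $g(J)$. We set
\[
L_i(g):=V(g^{-1}x_0,\dots,g^{-1}x_i),
\]
with $L_i(g)=\emptyset$ for $i\geq n$. The next statement, which shows that $\MM_p$ does not depend on $t$, is essentially known (compare \cite{BS,Sei}).

\begin{proposition}\label{prop:position}
For $Y\in\HS{\PP^n}$ with saturated ideal $J$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $gY\in\MM_p$;
\item the variables are filter-regular on $R/g(J)$;
\item $\ini(g(J))$ is saturated and quasi-stable;
\item $L_i(g)\cap T_i(\OO_Y)=\emptyset$ for every $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
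We may assume $g=1$, and we write $L_i=L_i(1)$.

Assume (i), so that $\NN(\tilde J)$ is a basis of $R/J$ in large degrees for a quasi-stable $\tilde J$. Let $\NN_i$ be the set of terms of $\NN(\tilde J)$ in $x_i,\dots,x_n$, and suppose that it is a basis of $R/(J,x_0,\dots,x_{i-1})$ in large degrees. In large degrees, $x_i$ maps $\NN_i$ bijectively onto $\NN_i\setminus\NN_{i+1}$. So multiplication by $x_i$ is injective there and its cokernel has basis $\NN_{i+1}$. By induction we get (ii).

Filter-regularity depends only on the Hilbert polynomials of the rings $R/(J,x_0,\dots,x_{i-1})$. Their Hilbert functions do not change when $J$ is replaced by $\ini(J)$ \cite[Lemma 2.2]{BS}. So (ii) implies that $\ini(J)$ is quasi-stable, and that $x_0$, which is regular on $R/J$, is regular on $R/\ini(J)$. This is (iii). Clearly (iii) implies (i), with $\tilde J=\ini(J)$.

If (ii) holds, then $\OO_Y$ has depth at least $i+1$ at the points of $Y\cap L_i$, which gives (iv). Finally assume (iv) and put $\FF_j=\OO_Y/(x_0,\dots,x_{j-1})$. Suppose that $T_i(\FF_j)\cap L_{i+j}=\emptyset$ for all $i$, as is the case for $j=0$. An $i$-dimensional associated subvariety of $\FF_j$ contained in $V(x_j)$ would meet $L_{i+j}$. Hence $x_j$ is regular on $\FF_j$. The long exact sequence of local cohomology gives $T_i(\FF_{j+1})\subseteq T_i(\FF_j)\cup T_{i+1}(\FF_j)$, and this set misses $L_{i+j+1}$. By induction we get (ii).
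\end{proof}

\begin{definition}
Let $\alpha(\FF)$ be the least transcendence degree of a field over which all the associated subvarieties of $\FF$ are defined. Let $\tau(\FF)$ be the least transcendence degree of a field over which one can define closed sets
\[
Z_i\supseteq T_i(\FF)\quad\text{with}\quad\dim Z_i\leq i
\]
for all $i\geq0$. Define $\tau^+(\FF)$ in the same way, using only the indices $i\geq1$.
\end{definition}

An $i$-dimensional associated subvariety is a component of $Z_i$, so $\alpha\leq\tau$. By \ref{T2}, $\tau$ is subadditive on short exact sequences.

From now on we assume that $\HS X$ is not empty and that
\begin{equation}\label{eq:noether}
X\cap V(x_0,\dots,x_k)=\emptyset.
\end{equation}
Condition \eqref{eq:noether} holds for every $X$ in suitable coordinates. It holds in the given coordinates if $I$ is quasi-stable, because then $X_{\mathrm{red}}=\PP^k$ by \eqref{eq:qs}. Let $\pi_X\colon X\to\PP^k$ be the finite morphism given by $x_0,\dots,x_k$. Let $U_k$ be the group of the changes of variables
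\[
x_i\mapsto x_i+\sum_{i<j\leq k}g_{ij}x_j\quad(i\leq k),\qquad x_i\mapsto x_i\quad(i>k).
\]
We say that $g_1,\dots,g_N\in\GL_{n+1}$ \emph{cover} $\HS X$ if $\HS X\subseteq\bigcup_a g_a^{-1}\MM_p$. We denote by $\nu(X,p)$ the least number of elements of $\GL_{n+1}(\kk)$ that cover $\HS X$.

\begin{proposition}\label{prop:count}
\begin{enumerate}[label=(\roman*)]
\item If $\tau(\pi_{X*}\OO_Y)<N$ for all $Y\in\HS X$, then the $N$-tuples that cover $\HS X$ form a dense open subset of $U_k^N$. In particular, $\nu(X,p)\leq N$.
\item For every $Y\in\HS X$ we have $\nu(X,p)>\alpha(\OO_Y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\MM_p$ is open and $\HS X$ is projective, the $N$-tuples that do not cover form a closed subset $\mathcal B_N\subseteq\GL_{n+1}^N$ with equations over $\kk$.

(i) Take $(g_1,\dots,g_N)\in U_k^N$ with entries algebraically independent over $\kk$, and suppose that some $Y\in\HS X$ satisfies $g_aY\notin\MM_p$ for all $a$. Choose sets $Z_i\subseteq\PP^k$ for $\pi_{X*}\OO_Y$, defined over a field $K$ with $\td K<N$. For $g\in U_k$ and $i\geq k$, the space $L_i(g)$ misses $X$. For $i<k$ its equations only involve $x_0,\dots,x_k$. By Proposition \ref{prop:position} and \ref{T3}, every $g_a$ lies in
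\[
C=\{g\in U_k\mid L_i(g)\cap Z_i\neq\emptyset\text{ for some }i<k\}.
\]
For general $g$, the space $L_i(g)\cap\PP^k$ is a general subspace of codimension $i+1$. So $C$ is a proper closed subset defined over $K$. This gives $N\dim U_k\leq\td K+N(\dim U_k-1)$, a contradiction. Hence $U_k^N\setminus\mathcal B_N$ is a non-empty open subset of an affine space, and it has $\kk$-points.

(ii) Put $N=\alpha(\OO_Y)$ and $D=\dim\GL_{n+1}$. Let $E$ be the smallest field over which the associated subvarieties of $Y$ are defined. We construct $g_1,\dots,g_N$ with $g_aY\notin\MM_p$ such that the algebraic closures $K_a$ of $\kk(g_1,\dots,g_a)$ and $E_a$ of $E(g_1,\dots,g_a)$ satisfy
\[
\td K_a=aD,\qquad\td E_a=N+a(D-1).
\]
Suppose that this has been done up to some $a<N$. Then $E\not\subseteq K_a$, so some associated subvariety $P$, of dimension $i<n$, is not defined over $K_a$. The set $C_P=\{g\mid L_i(g)\cap P\neq\emptyset\}$ is the irreducible hypersurface of $\GL_{n+1}$ given by the Chow form of $P$. It determines $P$ \cite[Chapter 3, Section 2]{GKZ}, so it is not defined over $K_a$. Let $g_{a+1}$ be a generic point of $C_P$ over $E_a$. A hypersurface defined over $K_a$ and containing $g_{a+1}$ would have $C_P$ as a component, which is impossible. Thus both equalities hold for $a+1$, and $g_{a+1}Y\notin\MM_p$ by \ref{T1} and Proposition~\ref{prop:position}.

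In conclusion, $\mathcal B_N$ contains a generic point of $\GL_{n+1}^N$, so no $N$-tuple covers.
\end{proof}

\section{The number of parameters of the depth loci}

A \emph{projection} $\pi\colon Y\to\PP^k$ is a morphism from a closed subscheme $Y$ of some projective space, given by $k+1$ linear forms without common zeros on $Y$. It is finite. A projection of a sheaf is a projection of its scheme-theoretic support. We denote by $Y^+$ the reduced union of the irreducible components of $Y$ of positive dimension.

We bound $\tau(\pi_*\OO_Y)$ by induction on $m=\dim Y$. After a further projection to $\PP^{m+1}$ we replace $Y$ by a hypersurface and a scheme of smaller dimension. Then we count the parameters that the further projection has lost.

\subsection{Residual schemes}

\begin{lemma}\label{lem:gg}
Let $\pi$ be a projection to $\PP^k$ of a globally generated coherent sheaf $\GG$. Then there is a projection $\pi'\colon Y'\to\PP^k$ such that $Y'$ has the Hilbert polynomial of $\GG$ and $T_i(\pi_*\GG)\subseteq T_i(\pi'_*\OO_{Y'})$ for all $i$.
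\end{lemma}

\begin{proof}
Adding generating sections one at a time, we filter $\GG$ with quotients of the form $\OO_{Y_a}$. Place the $Y_a$ in linearly independent copies of the ambient space, and let $Y'$ be their disjoint union. Define $\pi'$ by the sums of the copies of the forms that define $\pi$, and apply \ref{T2}.
\end{proof}

We need a variant of the partial elimination ideals of Green \cite{Gre}. Let $J$ be an ideal of $S=B_l[y]$, where $y$ is a finite set of variables, and fix a graded term order on the terms in $y$. For such a term $u$, let $J_u\subseteq B_l$ be the ideal of all $b$ such that $J$ contains an element $bu+\sum_{v<u}b_vv$ with $b_v\in B_l$. Then $J_u\subseteq J_{uv}$, so
\[
J^*:=\bigoplus_u J_uu
\]
is an ideal of $S$. It contains every monomial ideal contained in $J$. Let $E\supseteq J$ be an ideal generated by terms in $y$, possibly $E=S$, such that $E/J$ is finite over $B_l$. Then $J^*\subseteq E$, and the term order gives a finite filtration of the $B_l$-module $E/J$ whose quotients are the non-zero modules $(B_l/J_u)u$ with $u\in E$. Hence, as $B_l$-modules,
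\begin{equation}\label{eq:star}
p_{E/J}=p_{E/J^*},\qquad T_i(E/J)\subseteq T_i(E/J^*).
\end{equation}

\begin{lemma}\label{lem:residual}
Let $Y$ have Hilbert polynomial $p$ of degree $m\geq1$, and let $\pi\colon Y\to\PP^l$ be a projection with $l\in\{m,m+1\}$. Then there is a projection $\pi'\colon Y'\to\PP^l$ such that $Y'$ has Hilbert polynomial $p'$ and $T_i(\pi_*\OO_Y)\subseteq T_i(\pi'_*\OO_{Y'})$ for all $i<m$.
\end{lemma}

\begin{proof}
After adding variables, we may assume that $Y=\Proj(S/J)$ with $S=B_l[y]$ and that $\pi$ is given by $x_0,\dots,x_l$. We define elements $f_u\in B_l$ and a set of terms $A$ as follows.
\begin{itemize}
\item If $l=m+1$, then no $J_u$ is zero. Let $f_u$ be the greatest common divisor of $J_u$ and let $A=\{x_{m+1}^ju\mid j<\deg f_u\}$.
\item If $l=m$, let $A=\{u\mid J_u=0\}$. Put $f_u=0$ for $u\in A$ and $f_u=1$ otherwise.
\end{itemize}
In both cases $A$ is finite and closed under taking divisors, and $J^\sharp=\bigoplus_uB_lf_uu$ is an ideal containing $J^*$. As a $B_l$-module, $S/J^\sharp$ defines a Cohen-Macaulay sheaf of pure dimension $m$ with Hilbert polynomial $\sum_{v\in A}\beta_{m,\deg v}$. The sheaf of $M=J^\sharp/J^*$ has dimension less than $m$. Thus $|A|=r_m$, and by \eqref{eq:star}, \ref{T2} and \ref{T4} we have $T_i(\pi_*\OO_Y)\subseteq T_i(\pi_*\widetilde M)$ for $i<m$.

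The ideal $J^\sharp$ is generated by the non-zero $f_uu$ with $u\in A$ and by the terms in $y$ that are minimal outside $A$. If one of these has degree $b$, then $A$ contains terms of all degrees less than $b$. So $M$ is generated in degrees at most $r_m$.

List the degrees of the elements of $A$ as $d_0\leq\dots\leq d_{r_m-1}$. Then $d_e\leq e$ and $\beta_{m,d_e}=\beta_{m,e}+\sum_{d_e\leq j<e}\beta_{m-1,j}$. By \eqref{eq:pprime}, the $S$-module
\[
M\oplus\bigoplus_{e<r_m}\ \bigoplus_{d_e\leq j<e}B_{m-1}(-j)
\]
has Hilbert polynomial $p'(z-r_m)$. It is finite over $B_l$ and generated in degrees at most $r_m$. We apply Lemma \ref{lem:gg} to its sheaf twisted by $r_m$.
\end{proof}

\subsection{Connected components}
For a connected curve of degree $d$, the second inequality below is the familiar bound $\binom{d-2}2$ for the genus of non-planar curves (compare \cite{Har}).

\begin{lemma}\label{lem:connected}
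Let $Y$ have Hilbert polynomial $p$ of degree $m\geq1$ and $c$ connected components. Then $r_0\geq c-1$. If $Y^+$ is not contained in an $(m+1)$-plane, then $r_0\geq(c-1)+(s_1-2)$.
\end{lemma}

\begin{proof}
Embed $Y$ by the whole space $H^0(\OO_Y(1))$. This does not decrease the dimension of the span of $Y^+$. Let $\ell$ be a general linear form and $Y_1=Y\cap V(\ell)$. Let $H_0$ be the Hilbert function of the coordinate ring of $Y$ modulo $\ell$, and let $H_1\leq H_0$ be that of the coordinate ring of $Y_1$. By Lemma \ref{lem:macaulay}, $G:=H_1-h_{\Delta p}$ is non-negative. For $z\gg0$ we have $\sum_{j\leq z}H_0(j)=p(z)$ and $\sum_{j\leq z}h_{\Delta p}(j)=p(z)-r_0$. Hence
\[
r_0=\sum_j\bigl(H_0(j)-H_1(j)\bigr)+\sum_jG(j).
\]
The number $H_1(1)$ is the rank of $H^0(\OO_Y(1))\to H^0(\OO_{Y_1}(1))$, whose kernel is $\ell H^0(\OO_Y)$. So $H_0(1)-H_1(1)=h^0(\OO_Y)-1\geq c-1$, which gives the first inequality. For the second we may assume $s_1\geq3$, and it is enough to prove that $G(j)>0$ for $1\leq j\leq s_1-2$.

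Suppose that $G(1)=0$, that is, $H_1(1)=m+1$. The rank $H_1(1)$ is a sum over the connected components of $Y$. A component of dimension $d\geq1$ contributes at least $d$, with equality only if its section is a reduced $(d-1)$-plane. If two components had positive dimension, $Y_1$ would therefore be the disjoint union of an $(m-1)$-plane and a point, and $s_1$ would be $2$. So $Y^+$ is connected and $h^0(\OO_{Y^+})=1$. The linear forms on $Y^+$ that vanish on the scheme $Y^+\cap V(\ell)$ are then the multiples of $\ell$. Hence the linear forms on $Y^+$ span a space of dimension at most $H_1(1)+1=m+2$, against the hypothesis. Thus $G(1)>0$.

The difference $\Delta H_1$ is the Hilbert function of the coordinate ring of $Y_1$ modulo a general linear form. Its Hilbert polynomial $\Delta^2p$ has Gotzmann number $s_2$. Put $G'=\Delta H_1-h_{\Delta^2p}\geq0$. The definition of $h_{\Delta p}$ gives
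\[
G(j)-G(j-1)=\begin{cases}G'(j)-1&\text{if }s_2\leq j<s_1,\\ G'(j)&\text{otherwise.}\end{cases}
\]
Suppose that $G(j)=0<G(j-1)$ for some $j$ with $2\leq j\leq s_1-2$. Then $j\geq s_2$ and $G'(j)=0$. Lemma \ref{lem:macaulay} gives $G'(j+1)=0$, and so $G(j+1)=-1$, a contradiction.
\end{proof}

\subsection{Lifting from $\PP^{m+1}$}
Let $\pi\colon Y\to\PP^k$ be a projection, where $Y$ has Hilbert polynomial $p$ and $1\leq m<k$. Put $W=\pi(Y^+)$. We choose a linear projection $\rho\colon\PP^k\dashrightarrow\PP^{m+1}$ with coefficients in $\kk$ such that:
\begin{itemize}
\item its centre misses $\pi(Y)$, and also the span of $W$ if this has dimension at most $m+1$;
\item it maps the irreducible components of $W$ birationally onto distinct irreducible components of $\rho(W)$.
\end{itemize}
A general $\rho$ has these properties. For the second one, fix a smooth point of $W$ on each component, and let the centre miss the joins of these points with $W$ and the tangent spaces at them. Since $\kk$ is infinite, we can take the coefficients in $\kk$. We set
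\[
\delta(p):=\begin{cases}2&\text{if }r_0\geq s_1-2\geq1,\\0&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:lift}
If $\rho(W)$ is defined over $K$, then $W$ is defined over an extension of $K$ whose transcendence degree over $K$ is at most
\[
(k-m-1)(m+2+r_0)+\delta(p).
\]
\end{lemma}

\begin{proof}
We may assume that $\rho$ is given by $x_0,\dots,x_{m+1}$. If $W$ lies in an $(m+1)$-plane, then it lies in the graph of $k-m-1$ linear forms in $x_0,\dots,x_{m+1}$, and it is enough to adjoin their coefficients. So we assume that it does not. In particular, $k-m-1\geq1$.

For $0\leq j<m$, let $\Gamma_j$ be the graph whose vertices are the irreducible components of $W$ of dimension greater than $j$, with an edge between $P$ and $Q$ when $\dim(P\cap Q)\geq j$. Let it have $v_j$ vertices and $1+\kappa_j$ connected components. Let $w_j$ be the sum of the degrees of the $j$-dimensional components of $W$, so that $w_0=0$.

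\emph{Step 1: gluing points.} Since $\Gamma_{m-1}\subseteq\dots\subseteq\Gamma_0$, we can choose nested spanning forests $\Phi_{m-1}\subseteq\dots\subseteq\Phi_0$, where $\Phi_j$ has $v_j-1-\kappa_j$ edges. For an edge $\epsilon=\{P,Q\}$ of $\Phi_0$, put
\[
e_\epsilon=\max\{j\mid\epsilon\in\Phi_j\},\qquad d_\epsilon=\min\{\dim P,\dim Q\}.
\]
The set $\rho(P\cap Q)$ has dimension at least $e_\epsilon$. It lies in $\rho(P)\cap\rho(Q)$, which is defined over $K$ and has dimension at most $d_\epsilon-1$. We choose $e_\epsilon+1$ linearly independent points of $\rho(P\cap Q)$, one at a time. Each is taken on a general linear space of codimension $e_\epsilon$ with equations over $\kk$. Such a space meets $\rho(P\cap Q)$, misses the span of the previous points, and cuts $\rho(P)\cap\rho(Q)$ in dimension at most $d_\epsilon-1-e_\epsilon$. So the points chosen for all the edges are defined over a field $K_1\supseteq K$ of transcendence degree over $K$ at most
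\[
\gamma:=\sum_\epsilon(e_\epsilon+1)(d_\epsilon-1-e_\epsilon).
\]
For fixed $j$, the edges with $e_\epsilon<j<d_\epsilon$ form, together with $\Phi_j$, a forest on the vertices of $\Gamma_j$. Hence there are at most $\kappa_j$ of them, and
\begin{equation}\label{eq:gamma}
\gamma\leq\sum_jj\kappa_j.
\end{equation}

\emph{Step 2: the remaining coordinates.} For each component $P$, the normalisation $\hat P$ of $\rho(P)$ is defined over $K$, and it is also the normalisation of $P$. The sections of $\OO_{\hat P}(1)$ map $\hat P$ birationally onto a non-degenerate variety of degree $\deg P$. Since the degree of such a variety exceeds its codimension, $h^0(\OO_{\hat P}(1))\leq\deg P+\dim P$.

Lift each point $\bar q$ chosen for the edge $\{P,Q\}$ to a point $q\in P\cap Q$, and then lift $q$ to $q_P\in\hat P$ and $q_Q\in\hat Q$. The last two points lie in finite fibres over $\bar q$, so they are defined over $K_1$. Let
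\[
V\subseteq\bigoplus_PH^0(\OO_{\hat P}(1))
\]
be the space of the tuples $(\phi_P)$ with $\phi_P(q_P)=\phi_Q(q_Q)$ for all the chosen points. It is defined over $K_1$. These conditions are independent, because $\Phi_0$ is a forest and linear forms in $x_0,\dots,x_{m+1}$ take arbitrary values at the points of any one edge. Their number is $\sum_\epsilon(e_\epsilon+1)=\sum_j(v_j-1-\kappa_j)$, while $\sum_P\dim P=\sum_jv_j$. Therefore
\begin{equation}\label{eq:V}
\dim V\leq m+\sum_jw_j+\sum_j\kappa_j.
\end{equation}
Each of $x_{m+2},\dots,x_k$ pulls back to an element of $V$. If we adjoin the coordinates of these elements in a basis defined over $K_1$, then the maps $\hat P\to\PP^k$ are defined over the resulting field, and so is $W$. Its transcendence degree over $K$ is at most
\begin{equation}\label{eq:total}
\gamma+(k-m-1)\dim V.
\end{equation}

\emph{Step 3: linear sections.} Let $b$ be the largest $j$ with $\kappa_j>0$, or $b=0$ if there is none. Put $\sigma_j=s_{j+1}-2$ for $j\leq b$ and $\sigma_j=0$ for $j>b$. We claim that
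\begin{equation}\label{eq:rj}
r_m\geq w_m,\qquad r_j\geq w_j+\kappa_j+\sigma_j\quad(0\leq j<m).
\end{equation}
The first inequality is clear. Let $\Lambda\subseteq\PP^k$ be a general linear space of codimension $j$. Then $Y_j=\pi^{-1}(\Lambda)$ has Hilbert polynomial $\Delta^jp$. The set $W\cap\Lambda$ has $w_j$ isolated points, and distinct connected components of $\Gamma_j$ give disjoint non-empty closed subsets of the rest. So $Y_j$ has at least $w_j+1+\kappa_j$ connected components.

By Lemma \ref{lem:connected}, it remains to check that $Y_j^+$ lies in no $(m-j+1)$-plane when $j\leq b$. For $j=0$ this follows from our assumption on $W$. If $1\leq j\leq b$, then $W$ has components $P,Q$ with $\dim P=m$, $\dim Q>b$ and $\dim(P\cap Q)<b$. Their sections by $\Lambda$ lie in $\pi(Y_j^+)$ and meet in dimension less than $b-j$. Inside an $(m-j+1)$-plane they would meet in dimension at least $b-j$. This proves \eqref{eq:rj}.

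\emph{Step 4: the count.} Put $\sigma=\sum_{j\geq1}\sigma_j$. By \eqref{eq:rj},
\[
r_0\geq\kappa_0+s_1-2\geq\sum_jw_j+\sum_j\kappa_j+\sigma-2,
\]
so \eqref{eq:V} gives $\dim V\leq m+2+r_0-\sigma$. If $b=0$, then $\gamma=\sigma=0$ and we conclude by \eqref{eq:total}.

Let $b\geq1$. For every $j<m$ we have $\sum_{i>j}w_i\geq v_j\geq1+\kappa_j$. With \eqref{eq:rj}, this gives $s_{b+1}\geq2$, hence $\sigma_j\geq0$ for all $j$, and then $s_b\geq3$. In particular, $r_0\geq s_1-2\geq1$ and $\delta(p)=2$. For $1\leq j\leq b$ it also gives
\[
\sigma_j=\sum_{i>j}r_i-2\ \geq\ \sum_{i\geq j}\kappa_i-1+\sum_{i>j}\sigma_i.
\]
If $j\leq b-2$, the last sum is at least $\sigma_{b-1}=s_b-2\geq1$. Adding these inequalities and using \eqref{eq:gamma}, we get $\sigma\geq\sum_ii\kappa_i-2\geq\gamma-2$. Since $k-m-1\geq1$ and $\sigma\geq0$, the number \eqref{eq:total} is at most $(k-m-1)(m+2+r_0)+2$.
\end{proof}

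\begin{example}
Some correction term is necessary in Lemma \ref{lem:lift}. Two planes of $\PP^4$ that meet in a point have $(r_2,r_1,r_0)=(2,1,1)$. They depend on $12$ parameters and their images in $\PP^3$ on $6$, while $m+2+r_0=5$.
\end{example}

\begin{theorem}\label{th:moduli}
Let $\pi$ be a projection to $\PP^k$, $k\geq1$, of a globally generated coherent sheaf $\GG$ with Hilbert polynomial $p$. Then $\tau(\pi_*\GG)\leq\lambda_k(p)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:gg}, we may assume $\GG=\OO_Y$. If $m=k$, we take $Z_k=\PP^k$, and Lemma \ref{lem:residual} replaces $p$ by $p'$. If $m\leq0$, the support consists of at most $r_0$ points, so $\tau\leq kr_0$. Thus we may assume $1\leq m<k$.

Put $\eta(p)=2\max\{0,\min\{r_0,s_1-2\}\}$. Since $p'$ has the same $r_0$ as $p$ and a smaller $s_1$, we have $\eta(p')+\delta(p)\leq\eta(p)$. We claim that, whenever $k\geq2$ and $m<k$,
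\begin{equation}\label{eq:plus}
\tau^+(\pi_*\OO_Y)\leq\mu_k(p)+(k-2)r_0+\eta(p).
\end{equation}
We argue by induction on $m$. If $s_1=0$, the left-hand side is zero. If $s_1=1$, then $Y$ contains an $m$-plane whose ideal sheaf in $Y$ has finite length. Only the image of this plane has to be defined, and it depends on $(m+1)(k-m)$ parameters.

Let $s_1\geq2$, and take $W$ and $\rho$ as above. Apply Lemma \ref{lem:residual} to $\rho\pi$, and then the inductive hypothesis to the resulting $Y'\to\PP^{m+1}$. For $1\leq i<m$ we obtain closed sets $Z_i'\supseteq T_i((\rho\pi)_*\OO_Y)$ of dimension at most $i$. Let $Z'_m$ be the image of the $m$-dimensional components of $Y$, which is a hypersurface of degree at most $r_m$. All the $Z_i'$ are defined over a field $K$ with
\[
\td K\leq\binom{r_m+m+1}{m+1}-1+\mu_{m+1}(p')+(m-1)r_0+\eta(p').
\]
By \ref{T1}, an $i$-dimensional component of $\rho(W)$ is a component of $Z_i'$. So $\rho(W)$ is defined over $K$, and Lemma \ref{lem:lift} gives an extension of $K$ over which $W$ is defined. The sets $Z_i=W\cap\rho^{-1}(Z'_i)$, for $1\leq i\leq m$, are defined over this extension, have dimension at most $i$, and contain $T_i(\pi_*\OO_Y)$ by \ref{T1} and \ref{T3}. Adding the two transcendence degrees, we get \eqref{eq:plus}.

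Finally, let $a$ be the length of the largest subsheaf of finite length of $\OO_Y$, and let $\OO_{Y^\circ}$ be the quotient by it. Appending $a$ constant summands to the Gotzmann representation of $p-a$ gives that of $p$. So $r_0(p-a)=r_0-a$ and $\mu_k(p-a)=\mu_k(p)$. Moreover, $T_0(\OO_{Y^\circ})=\emptyset$ and $\eta(p-a)\leq2(r_0-a)$. By \eqref{eq:plus},
\[
\tau(\pi_*\OO_Y)\leq ka+\tau^+(\pi_*\OO_{Y^\circ})\leq ka+\mu_k(p)+k(r_0-a)=\lambda_k(p).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:reduced}
Let $\kk$ be algebraically closed and $\deg p<n$. Among the irreducible components of $\HS{\PP^n}$ whose general member is a reduced scheme, the lex component has the largest dimension.
\end{corollary}

\begin{proof}
A generic member $Y$ of such a component is determined by its irreducible components. So it is defined over a field of transcendence degree $\alpha(\OO_Y)\leq\tau(\OO_Y)\leq\lambda_n(p)$.
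\end{proof}

\section{A finite open cover of a Hilbert scheme over any quotient ring}

Let $I$ be any saturated ideal satisfying \eqref{eq:noether}. The ideal $\ini(g(I))$ is constant for $g$ in a dense open subset of $U_k$. We denote it by $\tilde I$. For general $g\in U_k$, every $L_i(g)$ misses $T_i(\OO_X)$, because $\pi_X(T_i(\OO_X))$ has dimension at most $i$. Hence $\tilde I$ is saturated and quasi-stable by Proposition \ref{prop:position}. If $I$ is a monomial ideal fixed by $U_k$, then $\tilde I=I$.

Let $Q_{p,\tilde I}$ be the finite set of the saturated quasi-stable ideals $\tilde J\supseteq\tilde I$ with $p_{R/\tilde J}=p$. As in \cite{BCOS}, a superscript $g$ on a functor denotes its translate by $g^{-1}$.

\begin{theorem}\label{th:cover}
Let $X=\Proj(R/I)$ have dimension $k\geq1$ and satisfy \eqref{eq:noether}. Let $N=\lambda_k(p)+1$ and $t\geq\max\{r,\reg(\tilde I)\}$. For all $\kk$-points $(g_1,\dots,g_N)$ of a dense open subset of $U_k^N$, there is the open cover
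\[
\HF X=\bigcup_{a=1}^{N}\ \bigcup_{\tilde J\in Q_{p,\tilde I}}\Mf{g_a(I)_{\geq t},\tilde J_{\geq t}}^{\,g_a}.
\]
In particular, $\nu(X,p)\leq\lambda_k(p)+1$.
\end{theorem}

\begin{proof}
By Theorem \ref{th:moduli} and Proposition \ref{prop:count}(i), a general $N$-tuple covers $\HS X$. We may also assume $\ini(g_a(I))=\tilde I$, so that $g_a(I)\in\Mf{\tilde I}(\kk)$ for all $a$. By Lemma \ref{lem:relative}, the functors on the right are open subfunctors of $\HF X$, and it is enough to check that they contain all the $\Omega$-points.

Let $Y\in\HS X$ have saturated ideal $J\supseteq I$, and choose $a$ with $g_aY\in\MM_p$. By Proposition \ref{prop:position}, $\tilde J=\ini(g_a(J))$ is saturated and quasi-stable, and it contains $\ini(g_a(I))=\tilde I$. So $\tilde J\in Q_{p,\tilde I}$ and $g_aY$ lies in $\Mf{\tilde J_{\geq t}}\cap\HF{g_aX}$. We conclude by Lemma \ref{lem:relative}.
\end{proof}

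\begin{remark}
The field must be infinite. Let $\kk=\mathbb F_q$ and $X\supseteq\PP^1$, and let $Y$ consist of the $q+1$ rational points of $\PP^1$. Every rational hyperplane meets $Y$, so no element of $\GL_{n+1}(\mathbb F_q)$ moves $Y$ into a marked scheme. Applied over $\overline{\mathbb F}_q$, Theorem \ref{th:cover} gives a cover over a finite extension. Over any field, the theorem uses general changes of variables and does not provide an explicit list.
\end{remark}

\section{The least number of changes of variables for quasi-stable ideals}

In the rest of the paper $I$ is a saturated quasi-stable ideal, so that $X_{\mathrm{red}}=\PP^k$.

\begin{definition}
A \emph{frame} for $p$ consists of monomial ideals $I\subseteq J_0\subseteq J_1\subseteq R$, an isomorphism of graded $R$-modules
\[
J_1/J_0\cong\bigoplus_{j\in\Sigma}B_j(-d_j),\qquad\Sigma\subseteq\{1,\dots,k\},
\]
and Hilbert polynomials $q_j$ with $\deg q_j<j$, for $j\in\Sigma$, such that
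\[
p(z)=p_{R/J_1}(z)+\sum_{j\in\Sigma}q_j(z-d_j).
\]
Its \emph{weight} is $\sum_{j\in\Sigma}\lambda_j(q_j)$.
\end{definition}

By \ref{T3}, a module supported on $\PP^j$ has the same loci $T_i$, and hence the same $\tau$, over $R$ and over $B_j$.

\begin{lemma}\label{lem:frame}
Let $0\leq j\leq k$, and let $D$ and $E$ be ideals generated by terms in $x_{j+1},\dots,x_n$, where $D=0$ and $E=R$ are allowed. Let $J$ be an ideal with $F:=I+D\subseteq J\subseteq E$, and assume that $E/F$ is supported on $\PP^j$. Then there is a frame for $p_{R/J}$ of weight at least $\tau(E/J)$, with $F\subseteq J_0\subseteq J_1\subseteq E$ and $\Sigma\subseteq\{1,\dots,j\}$.
\end{lemma}

\begin{proof}
We argue by induction on $j$. If $j=0$, then $\tau(E/J)=0$ and we take $J_0=J_1=\ini(J)$.

Let $j\geq1$ and $y=(x_{j+1},\dots,x_n)$. By \eqref{eq:star}, we may assume $J=J^*$. Let $E'$ be generated by the terms $u$ in $y$ with $J_u\neq0$. Then $J\subseteq E'\subseteq E$, and $E/E'$ is a finite free $B_j$-module. So $\tau(E/J)\leq\tau(E'/J)$. Moreover, the support of $E'/J$ has dimension less than $j$.

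Let $u_1,\dots,u_c$ be the minimal generators $u$ of $E'$ such that $F\cap B_ju=0$. Let $D'$, $F'$, $J'$ be obtained by adding $(u_1,\dots,u_c)$ to $D$, $F$, $J$. By \eqref{eq:qs}, every other minimal generator $u$ of $E'$ satisfies $u\in D$ or $x_j^au\in I$ for some $a$. So $E'/F'$ is supported on $\PP^{j-1}$. By induction, there is a frame for $p_{R/J'}$ of weight at least $\tau(E'/J')$, with ideals $F'\subseteq J_0'\subseteq J_1\subseteq E'$. If $c=0$ we are done.

Otherwise, let $u_1$ have the largest degree $d_j$ among $u_1,\dots,u_c$. The sheaf of $(J'/J)(d_j)$ is globally generated and has dimension less than $j$. By Lemma \ref{lem:gg} and Theorem \ref{th:moduli}, $q_j(z):=p_{J'/J}(z+d_j)$ is a Hilbert polynomial and $\tau(J'/J)\leq\lambda_j(q_j)$.

Since $u_1$ is a minimal generator of $E'$, the terms of $E'$ outside $B_ju_1$ span an ideal $E''$. It contains $F$, and $E'/E''\cong B_j(-d_j)$. Put $J_0=J_0'\cap E''$. As $u_1\in J_0'$, we have $J_0'+E''=E'$, and so
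\[
J_1/J_0\cong J_1/J_0'\oplus B_j(-d_j).
\]
Adding $q_j$ to the previous polynomials, we get a frame for $p_{R/J}$. Its weight is at least $\tau(E'/J')+\tau(J'/J)\geq\tau(E'/J)$.
\end{proof}

\begin{theorem}\label{th:exact}
Let $X$ be defined by a saturated quasi-stable ideal, and let $\omega$ be the largest weight of a frame for $p$. Then
\[
\nu(X,p)=\omega+1=1+\max_{Y\in\HS X}\alpha(\OO_Y),
\]
and Theorem \ref{th:cover} holds with $N=\omega+1$.
\end{theorem}

\begin{proof}
Given a frame, choose for each $j\in\Sigma$ a member $Y_j\subset\PP^j$ of the family of Example \ref{ex:lex} for $q_j$, in such a way that all the parameters together are generic over $\kk$. Let $J\subseteq J_1$ be the preimage of $\bigoplus_jI_{Y_j}(-d_j)\subseteq J_1/J_0$. Then $J$ defines a point $Y\in\HS X$, and $\bigoplus_j\OO_{Y_j}(-d_j)$ is a subsheaf of $\OO_Y$. So the components of all the $Y_j$ are associated subvarieties of $Y$, and $\alpha(\OO_Y)$ is at least the weight of the frame. By Proposition \ref{prop:count}(ii) and Theorem \ref{th:cover},
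\[
\omega\leq\max_Y\alpha(\OO_Y)<\nu(X,p)<\infty.
\]
Conversely, Lemma \ref{lem:frame} with $j=k$, $D=0$ and $E=R$ shows that frames exist and that $\tau(\pi_{X*}\OO_Y)\leq\omega$ for all $Y\in\HS X$. By Proposition \ref{prop:count}(i), $\omega+1$ general elements of $U_k$ cover $\HS X$. This is the only property of $N$ used in the proof of Theorem \ref{th:cover}.
\end{proof}

\begin{corollary}\label{cor:sharp}
The equality $\nu(X,p)=\lambda_k(p)+1$ holds in the following cases:
\begin{enumerate}[label=(\roman*)]
\item $\deg p<k$ and $I$ is any saturated quasi-stable ideal;
\item $\deg p=k<n$ and $I=(x_{k+1}^{r_k+1},x_{k+2},\dots,x_n)$.
\end{enumerate}
Hence the number $N$ in Theorem \ref{th:cover} cannot be lowered for any $k$ and $p$.
\end{corollary}

\begin{proof}
It is enough to give a frame of weight $\lambda_k(p)$, and we take $\Sigma=\{k\}$. In case (i), let $J_1=R$, $J_0=(x_{k+1},\dots,x_n)$ and $q_k=p$. In case (ii), let $J_1=I+(x_{k+1}^{r_k})$, $J_0=I$ and $q_k=p'$.
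\end{proof}

\begin{example}
For $d$ points on $X$ we get $\nu=kd+1$. For $X=\PP^3$ and $p=2z+2$, $3z+1$, $4z$, the pairs $(r_1,r_0)$ are $(2,1)$, $(3,1)$, $(4,2)$, and $\nu$ equals $12$, $16$, $24$, respectively.

Take $n=3$, $I=(x_3^2,x_2^5)$ and $p=5z-3$, as in \cite[Example 4.6]{BCOS}. Here $k=1$ and $p'=2$, so $\lambda_1(p)=2$. The ideals $J_0=(x_3^2,x_3x_2,x_2^5)$ and $J_1=(x_3,x_2^5)$, with $d_1=1$ and $q_1=2$, form a frame of weight $2$. Hence $\nu(X,p)=3$.
\end{example}

\section{Changes of variables that preserve the quasi-stable ideal}

We finally decide when the cover can be built from marked bases relative to $I$ itself. By Proposition \ref{prop:position}, this is a transversality problem for the action of the stabiliser of $I$. A general criterion for problems of this kind is due to Sierra \cite{Sie}. Here a direct argument gives an explicit answer.

\begin{theorem}\label{th:preserve}
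Let $I$ be a saturated quasi-stable ideal and $G\subseteq\GL_{n+1}$ its stabiliser. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $I$ is fixed by $U_k$;
\item for every $p$ and every $t\geq\max\{r,\reg(I)\}$, there is the open cover
\[
\HF X=\bigcup_{g\in G(\kk)}\ \bigcup_{\tilde J\in Q_{p,I}}\Mf{I_{\geq t},\tilde J_{\geq t}}^{\,g};
\]
\item every reduced closed subscheme of $X$ is moved into a marked scheme by some element of $G$.
\end{enumerate}
In this case, $\nu(X,p)\leq\lambda_k(p)+1$ general elements of $U_k(\kk)$ are enough in {\rm(ii)}.
\end{theorem}

\begin{proof}
If (i) holds, then $g(I)=I=\tilde I$ for all $g\in U_k$. So (ii) and the last assertion follow from Theorems \ref{th:cover} and \ref{th:exact}. Clearly (ii) implies (iii).

Assume (iii), and regard $G$ as a closed subgroup of $\GL_{n+1}(\Omega)$. Write $a\to b$ if $a=b$ or if $G$ contains all the substitutions $x_a\mapsto x_a+cx_b$ with $c\in\Omega$. Taking commutators, we see that this relation is transitive. The identity component $G^\circ$ contains the diagonal torus, so it is generated by the torus and by these one-parameter subgroups \cite[Proposition 13.20]{Bor}. Hence every element of $G^\circ$ maps $x_a$ into the span of the $x_b$ with $a\to b$.

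Fix $i<l\leq k$. Let $P\subseteq\PP^k$ be the $i$-plane on which all the variables except $x_0,\dots,x_{i-1},x_l$ vanish. Let $Y\subseteq X$ be the reduced union of the planes $hP$, where $h$ runs over representatives of the finite group $G/G^\circ$. Apply (iii) to $Y$, and multiply the resulting element of $G$ by the appropriate $h$. By \ref{T1} and Proposition \ref{prop:position}, we obtain $g\in G^\circ$ with $L_i(g)\cap P=\emptyset$.

So $g^{-1}x_0,\dots,g^{-1}x_i$ are linearly independent on $P$. A non-zero summand of their determinant gives a bijection
\[
\theta\colon\{0,\dots,i\}\longrightarrow\{0,\dots,i-1,l\}
\]
with $a\to\theta(a)$ for all $a$. Since $\theta$ is injective and $i$ is not in its image, the sequence $i,\theta(i),\theta^2(i),\dots$ has no repetition, and so it ends at $l$. Thus $i\to l$. The substitutions $x_i\mapsto x_i+cx_l$ with $i<l\leq k$ generate $U_k$, and (i) follows.
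\end{proof}

\begin{remark}
If $R/I$ is Cohen-Macaulay, then the minimal generators of $I$ do not involve $x_0,\dots,x_k$ (see \cite[Section 5]{BCOS}). So (i) holds and we recover \cite[Theorem 5.11]{BCOS}. Condition (i) also holds for every saturated strongly stable ideal, and for every saturated quasi-stable ideal with $k=1$. In characteristic zero, it says that $x_lx^\alpha/x_i\in I$ whenever $x^\alpha\in I$ is divisible by $x_i$ and $i<l\leq k$.
\end{remark}

\begin{example}\label{ex:fail}
The ideal $I=(x_3^2,x_3x_2^2,x_3x_1)\subset\kk[x_0,\dots,x_3]$ is saturated and quasi-stable, with $k=2$. A change of variables that fixes $I$ fixes its radical $(x_3)$, hence $(I:x_3)=(x_3,x_2^2,x_1)$, and hence the line $V(x_3,x_1)\subset X$. The ideal of this line is not quasi-stable, so by Proposition \ref{prop:position} the line lies in no marked scheme. Thus, for $p=z+1$, even the whole stabiliser of $I$ fails to give a cover. By Theorem \ref{th:cover} and Corollary \ref{cor:sharp}, three general elements of $U_2$ give one, and no two changes of variables do.
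\end{example}

\end{document}
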